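\documentclass[aps,prd,nofootinbib,preprint]{revtex4}

\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\afbt{A_{FB}^t}
\def\afbl{A_{FB}^\ell}
\def\akin{A_{\rm kin}}
\def\aspin{A_{\rm spin}}
\def\sgn{\mathop{\rm sgn}}

\begin{document}

\title{An Exact Relation between the Asymmetries $A_{FB}^t$ and $A_{FB}^{\ell}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The forward-backward asymmetry of top quarks, $\afbt$, is correlated with that of their decay leptons, $\afbl$. The correlation depends on the momenta and the polarization of the top quarks, and it has therefore been computed one model at a time. We show that both dependences can be eliminated. For a narrow top quark, and before acceptance cuts, the difference $\afbt-\afbl$ is an explicit linear functional of the longitudinal momentum spectrum of the lepton. The functional is the same for every production mechanism and every spin state. The contribution of polarization to $\afbl$ is proportional to the slope of that spectrum at the origin, which provides a null test of parity conservation in production. The relation extends to the rapidity-difference asymmetry and to the charge asymmetry at the LHC. Axigluon and $W^\prime$ exchange serve as illustrations.
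\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The final Tevatron value of the forward-backward asymmetry in $t\bar t$ production is $(12.8\pm2.5)\%$, consistent with the standard model (SM)~\cite{Tevatron}. Its measurement requires the top quarks to be reconstructed. The asymmetry of the charged leptons from their decay is simpler to measure, and the connection between the two has been studied for both the Tevatron and the Large Hadron Collider (LHC). With the $z$ axis along the proton beam, we define
\be
\afbt=\langle\sgn y_t\rangle,\qquad \afbl=\langle\sgn (q_\ell y_\ell)\rangle ,
\label{eq:def}
\ee
where $y_t$ and $y_\ell$ are rapidities, $q_\ell$ is the lepton charge, and the brackets denote an average over events. The value quoted above refers to $y_t-y_{\bar t}$ in place of $y_t$, a variant which we also treat.

In this paper we derive an equality between $\afbt$ and $\afbl$ in which every remaining term is an observable of the decay products. It has two forms. The first, Eq.~(\ref{eq:main1}), uses the longitudinal momentum of the lepton together with the $b\ell$ invariant mass, and it is independent of the dynamics of both production and decay. The second, Eq.~(\ref{eq:main2}), uses the longitudinal momentum of the lepton alone, with the rest-frame decay distribution as input. Neither involves parton densities, a production amplitude, or an assumption about the top quark spin. We also show that the momenta of the two leptons in dilepton events determine the whole momentum distribution of the $t\bar t$ pair, whatever its polarizations and spin correlations.

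Our starting point is the work of Berger, Cao, Chen, Yu and Zhang~\cite{Berger,Berger2}. They computed the fraction of forward leptons for a top quark of definite helicity. From scans of two new physics (NP) models they obtained the fits $\afbl\simeq0.47\,\afbt+0.25\%$ for an axigluon and $\afbl\simeq0.75\,\afbt-2.1\%$ for a $W^\prime$. Falkowski, Perez and Schmaltz showed that at threshold $\afbl$ measures the chirality of the incident quarks~\cite{FPS}. Aguilar-Saavedra showed numerically that interference between the helicity states, absent from the formulas of Refs.~\cite{Berger,Berger2}, is large, so that a given $\afbt$ allows a wide range of $\afbl$~\cite{AS}. Simulations show that the ratio of lepton and top quark asymmetries, as a function of lepton transverse momentum, is stable in the SM but changes in NP models~\cite{FMMPW,Carmona}. All these relations depend on the production mechanism or on a kinematic limit.

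Our method descends from the reconstruction of $\pi^0$ spectra from decay photons~\cite{pi0}. That reconstruction rests on a reflection symmetry in the logarithm of the photon energy. The same symmetry underlies the energy peak of Agashe, Franceschini and Kim~\cite{AFK} and the lepton weight functions of Kawabata, Shimizu, Sumino and Yokoya~\cite{KSSY}. These methods require a parent that is spinless, or unpolarized along its direction of motion. The additional observation here is that the spin-dependent part of the spectrum transforms differently under the reflection, so that it can be separated from the rest without being known. To our knowledge the resulting relations have not appeared before.

Section~\ref{sec:kin} gives the lepton distribution for a top quark of arbitrary momentum and spin. The relations between the asymmetries are derived in Sec.~\ref{sec:rel}. The two benchmark models are discussed in Sec.~\ref{sec:models}, and Sec.~\ref{sec:con} summarizes the results and their limitations.

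\section{Kinematics}
\label{sec:kin}

We make three assumptions throughout. The top quark is narrow, so that production and decay factorize. The lepton is massless. No cuts are applied to the decay products.

Rotational invariance then fixes the form of the lepton distribution in the rest frame of a top quark with polarization vector $\vec S$, $|\vec S|\le1$:
\be
\frac{dN}{d\varepsilon\,d\Omega}=\frac{f(\varepsilon)+g(\varepsilon)\,\vec S\cdot\vec n}{4\pi},
\qquad \int f\,d\varepsilon=1,\qquad \int g\,d\varepsilon\equiv\kappa .
\label{eq:rest}
\ee
Here $\varepsilon\le m_t/2$ is the energy of the lepton, $\vec n$ is its direction, and $|g|\le f$. Radiative corrections to the decay, the $W$ width and anomalous $Wtb$ couplings affect only $f$ and $g$. At tree level in the SM, with $m_b=0$ and an on-shell $W$, one has~\cite{JK}
\be
g=f\propto\varepsilon\,(m_t-2\varepsilon),\qquad \frac{r\,m_t}{2}<\varepsilon<\frac{m_t}{2},\qquad r=\frac{m_W^2}{m_t^2},
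\label{eq:tree}
\ee
and $\kappa=1$. We write all formulas for $t\to\ell^+$. They apply to $\bar t\to\ell^-$ with the $z$ axis reversed and, for a CP-conserving decay, with $\vec S\to-\vec S$.

It is convenient to replace the rapidity of the top quark by the variable $\xi$ defined by
\be
\sinh\xi=\frac{p_z^t}{m_t}=\gamma\tanh y_t,\qquad c\equiv\cosh\xi,\qquad \tau\equiv\tanh\xi ,
\ee
where $\gamma=E_t/m_t=(1-\beta^2)^{-1/2}$. It has the sign of $y_t$. At a collider of finite energy it is bounded, $|\xi|\le\Xi$.

We reach the rest frame in two steps. A transverse boost removes the transverse momentum of the top quark and leaves all $z$ components unchanged. A boost of rapidity $\xi$ along $z$ then brings it to rest. Let $P$ be the $z$ component of $\vec S$ in this frame. The $z$ component of the spin four-vector in the laboratory is $cP$, and hence
\be
c\,P=\gamma P_\parallel\cos\theta+P_\perp\sin\theta .
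\label{eq:P}
\ee
In this equation $\theta$ is the polar angle of the top quark and $P_\parallel$ is its polarization along its momentum. The transverse polarization $P_\perp$ lies in the production plane and is counted positive toward $+z$.

The same two boosts give the longitudinal momentum $k$ of the lepton in the laboratory,
\be
k=\varepsilon\,x,\qquad x=\sinh\xi+c\,n_z .
\ee
The components of $\vec S$ other than $P$ drop out when we integrate over the azimuth of $\vec n$. For $g=f$ the density of $x$ is therefore
\be
d(x;\xi,P)=\frac{1}{2c}\left[1-P\tau+\frac{P\,x}{c}\right],\qquad -e^{-\xi}<x<e^{\xi},
\label{eq:d}
\ee
and zero elsewhere. For a general decay it is $d(x;\xi,Pg/f)$ at fixed $\varepsilon$, and $d(x;\xi,\kappa P)$ after integration over $\varepsilon$.

Asymmetries involve only the odd part $\delta(x)=d(x)-d(-x)$. For $x>0$,
\bea
\delta(x;\xi,P)&=&\frac{1-P\tau}{2c}\left[\Theta(e^{\xi}-x)-\Theta(e^{-\xi}-x)\right]\nonumber\\
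&&+\frac{P\,x}{2c^2}\left[\Theta(e^{\xi}-x)+\Theta(e^{-\xi}-x)\right],
\label{eq:delta}
\eea
where $\Theta$ is the step function. This expression changes sign under $(\xi,P)\to(-\xi,-P)$. Its integral is the lepton asymmetry of a single top quark,
\be
\int_0^\infty\delta\,dx=(1-P\tau)\,\tau+\frac{P\cosh2\xi}{2c^2}=\tau+\frac{P}{2c^2}.
\label{eq:single}
\ee
A helicity eigenstate has $P_\parallel=\lambda_t=\pm1$ and $P_\perp=0$, so that $P=\lambda_t\tau/\beta$. Equation~(\ref{eq:single}) then equals $2R_F-1$, where $R_F$ is the forward fraction of Ref.~\cite{Berger}. In a general state there is a further term, $P_\perp\sin\theta/(2c^3)$. It is the closed form of the interference effect found in Ref.~\cite{AS}.

\section{$A_{FB}^t$ and $A_{FB}^\ell$}
\label{sec:rel}

For the present purpose a production mechanism is a probability distribution of the pair $(\xi,P)$, which we leave arbitrary. Averaging Eq.~(\ref{eq:single}) gives
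\be
\afbl=\akin+\aspin,\qquad \akin=\langle\tau\rangle,\qquad \aspin=\frac{\kappa}{2}\left\langle\frac{P}{c^2}\right\rangle ,
\label{eq:split}
\ee
while $\afbt=\langle\sgn\xi\rangle$.

By themselves the two asymmetries constrain each other very little. The function $\tau+P(1-\tau^2)/2$ increases with $\tau$. It lies between $-1/2$ and $1$ for a forward top quark, and between $-1$ and $1/2$ for a backward one. It follows that
\be
|4\afbl-\afbt|\le3 .
\ee
For $\kappa=1$ and unrestricted energy this bound cannot be improved. At any $\afbt$, its upper limit is approached by a mixture of top quarks with $\xi\to\infty$ and top quarks with $\xi\to0^-$, $P=1$. The mirror image gives the lower limit. A model-independent equality must thus contain further observables.

We first take these observables from the distribution of $x=k/\varepsilon$. No neutrino reconstruction is needed to measure $x$, since for $t\to bW$ with an on-shell $W$
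\be
\varepsilon=\frac{p_\ell\cdot(p_b+p_\nu)}{m_t}=\frac{m_{b\ell}^2-m_b^2+m_W^2}{2m_t}.
\label{eq:eps}
\ee
Let $\Delta(x)=\langle\delta(x;\xi,\kappa P)\rangle$ be the normalized distribution at $x$ minus that at $-x$.

For $x<e^{-|\xi|}$ both step functions in Eq.~(\ref{eq:delta}) equal one, and $\delta=Px/c^2$. The coefficient of $x$ is twice the spin term of Eq.~(\ref{eq:single}). Hence $\Delta$ is exactly linear for $x<e^{-\Xi}$, and
\be
\aspin=\frac12\,\Delta'(0).
\label{eq:slope1}
\ee

Next consider a top quark with $\xi>0$. Using $1+e^{-2\xi}=2ce^{-\xi}$, we find from Eq.~(\ref{eq:delta})
\bea
2\,\delta(1)&=&\frac1c\left[1-P\tau+\frac{P}{c}\right],\nonumber\\
2\int_0^1\delta\,dx&=&\frac1c\left[(1-P\tau)(1-e^{-\xi})+Pe^{-\xi}\right].
\eea
In the difference, $P$ is multiplied by $[1/c-e^{-\xi}(1+\tau)]/c$, which vanishes. What is left is $e^{-\xi}/c=1-\tau$. The sign change of $\delta$ under $(\xi,P)\to(-\xi,-P)$ covers the case $\xi<0$. For every $P$ and every $\xi\ne0$, therefore,
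\be
2\,\delta(1)-2\int_0^1\delta\,dx=\sgn\xi-\tau .
\label{eq:window}
\ee
We assume that $\xi=0$ has zero probability, so that $\Delta$ is continuous at $x=1$. The average of Eq.~(\ref{eq:window}) is $\afbt-\akin$. Together with Eqs.~(\ref{eq:split}) and (\ref{eq:slope1}), it gives the first form of our result,
\be
\boxed{\;\afbt=\afbl-\frac12\,\Delta'(0)+2\,\Delta(1)-2\int_0^1\Delta(x)\,dx\;}
\label{eq:main1}
\ee
which holds for any distribution of $(\xi,P)$ and any $f$ and $g$. As a check, take $\xi=\ln2$ and $\kappa P=1$, for which $d=0.16+0.32\,x$ on $-1/2<x<2$. The four terms are $0.92-0.32+0.96-0.56=1$.

We now remove the need to know $\varepsilon$. The odd part of the normalized spectrum of $k$ is
\be
\Delta_\ell(k)=\int\frac{d\varepsilon}{\varepsilon}\,f(\varepsilon)\,\Big\langle\delta\Big(\frac k\varepsilon;\xi,\frac{Pg}{f}\Big)\Big\rangle .
\label{eq:Dl}
\ee
We introduce the moments
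\be
L(\nu)=\int_0^\infty k^{\nu-1}\Delta_\ell\,dk,\qquad
F(\nu)=\int\varepsilon^{\nu-1}f\,d\varepsilon,\qquad
G(\nu)=\int\varepsilon^{\nu-1}g\,d\varepsilon .
\ee
The first is measured, and the other two are properties of the decay. We require
\be
F(-1)<\infty,\qquad G(-1)\neq0 .
\label{eq:cond}
\ee
These conditions hold for Eq.~(\ref{eq:tree}). They also hold at tree level with a finite $W$ width, where $g=f\propto\varepsilon^2$ at small $\varepsilon$.

Since $|\delta|\le x$ for $x<e^{-\Xi}$ and $|\delta|\le1$ everywhere, we have $|\delta|\le e^{\Xi}x$. With Eq.~(\ref{eq:cond}), this bound allows us to divide Eq.~(\ref{eq:Dl}) by $k$ and let $k\to0$ under the integral. The result is $\Delta_\ell'(0)=G(-1)\langle P/c^2\rangle$, or
\be
\aspin=\frac{\varepsilon_0^2}{2}\,\Delta_\ell'(0),\qquad \varepsilon_0^2\equiv\frac{\kappa}{G(-1)} .
\label{eq:slope2}
\ee
The whole effect of polarization on $\afbl$ is thus fixed by the slope of the lepton spectrum at $k=0$. For the spectrum of Eq.~(\ref{eq:tree}),
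\be
\varepsilon_0^2=\frac{m_t^2\,(1-r)^2(1+2r)}{24\,[\ln(1/r)-1+r]}\simeq(38.3~{\rm GeV})^2 ,
\ee
where we use $m_t=172.5$~GeV and $m_W=80.4$~GeV.

It remains to express $\afbt-\akin$ through $\Delta_\ell$. For ${\rm Re}\,\nu>-1$, Eq.~(\ref{eq:delta}) gives
\bea
\int_0^\infty x^{\nu-1}\delta\,dx&=&(1-P\tau)\frac{\sinh\nu\xi}{\nu\,c}+\frac{P\cosh[(1+\nu)\xi]}{(1+\nu)\,c^2}\nonumber\\
&=&U_\nu+\frac{P}{1+\nu}\frac{\partial U_\nu}{\partial\xi},
\qquad U_\nu(\xi)\equiv\frac{\sinh\nu\xi}{\nu\cosh\xi}.
\eea
The second line follows from the addition formula for $\cosh(\xi+\nu\xi)$. Define $X(\nu)=\langle U_\nu\rangle$ and $Y(\nu)=\langle P\,\partial_\xi U_\nu\rangle$. Both are entire functions, and both are {\em even} in $\nu$. In the strip $|{\rm Re}\,\nu|<1$ the integrals over $k$ and $\varepsilon$ converge absolutely, by the bound on $\delta$ and its bounded support. The moments of order $\nu$ and $-\nu$ then give two equations for the same two unknowns,
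\be
(1\pm\nu)\,L(\pm\nu)=(1\pm\nu)\,F(\pm\nu)\,X(\nu)+G(\pm\nu)\,Y(\nu).
\ee
All dependence on the polarization is in $Y$. Eliminating it, we obtain
\be
X(\nu)=\frac{(1+\nu)\,G(-\nu)L(\nu)-(1-\nu)\,G(\nu)L(-\nu)}{(1+\nu)\,G(-\nu)F(\nu)-(1-\nu)\,G(\nu)F(-\nu)} .
\label{eq:X}
\ee
The denominator is analytic in the strip and tends to $2G(-1)\ne0$ as $\nu\to1$. Its zeros are therefore isolated, and at those points $X$ is fixed by continuity.

The Fourier sine representation of $e^{-|\xi|}\sgn\xi$ reads, after division by $c$,
\be
\sgn\xi-\tau=\frac{2}{\pi c}\int_0^\infty\frac{\lambda\sin\lambda\xi}{1+\lambda^2}\,d\lambda
=\frac2\pi\int_0^\infty\frac{\lambda^2\,U_{i\lambda}(\xi)}{1+\lambda^2}\,d\lambda .
\label{eq:fourier}
\ee
The integrals are understood as limits of integrals up to $\Lambda$. Write $\lambda/(1+\lambda^2)=1/\lambda-1/[\lambda(1+\lambda^2)]$. The first term gives the sine integral, which is bounded, and the second gives at most $\pi|\xi|/2$ in magnitude. The truncated integrals are thus bounded uniformly in $\Lambda$ and in $|\xi|\le\Xi$, and the limit commutes with the average over events. We arrive at the second form of our result,
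\be
\boxed{\;\afbt=\afbl-\frac{\varepsilon_0^2}{2}\,\Delta_\ell'(0)+\frac2\pi\int_0^\infty\frac{\lambda^2\,X(i\lambda)}{1+\lambda^2}\,d\lambda\;}
\label{eq:main2}
\ee
with $X$ given by Eq.~(\ref{eq:X}). When $g=f$ the integrand simplifies to
\be
\frac{\lambda^2\,X(i\lambda)}{1+\lambda^2}=\lambda\;{\rm Im}\,\frac{L(i\lambda)}{(1-i\lambda)\,F(i\lambda)} .
\ee
Two production mechanisms which yield the same lepton spectrum in $k$ must have the same $\afbt$. No choice of polarization can hide a difference between them.

Equation~(\ref{eq:main1}) contains the value of a density at a point, and Eq.~(\ref{eq:main2}) contains an improper integral. Some such limit is unavoidable. The average of an integrable weight over Eq.~(\ref{eq:d}) is continuous in $\xi$, so it cannot equal $\sgn\xi$. Any {\em smooth} function $\phi(\xi)$, however, is the average of a bounded weight, as we now show.

Set $\chi(\xi)=\phi(\xi)\cosh\xi$ for $|\xi|\le\Xi$. Outside this range $\chi$ is at our disposal, and we choose it smooth and of compact support, with $\int\chi\,d\xi=0$. Define a weight $w(x)$ on the two half-lines by
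\be
w(e^{s})=e^{-s}\,[\chi(s)+\chi'(s)],\qquad w(-e^{-s})=e^{s}\,[\chi(s)-\chi'(s)] .
\label{eq:w}
\ee
It is smooth and vanishes for small and large $|x|$. Over the range $-e^{-\xi}<x<e^\xi$,
\bea
\int w\,dx&=&\int_{-\infty}^{\xi}(\chi+\chi')\,ds+\int_\xi^\infty(\chi-\chi')\,ds=2\chi(\xi),\nonumber\\
\int x\,w\,dx&=&\int_{-\infty}^{\xi}(e^s\chi)'\,ds+\int_\xi^\infty(e^{-s}\chi)'\,ds=2\chi(\xi)\sinh\xi .
\eea
The terms proportional to $P$ in Eq.~(\ref{eq:d}) cancel, and
\be
\int w(x)\,d(x;\xi,P)\,dx=\phi(\xi)\qquad\text{for every }P .
\label{eq:unbiased}
\ee
To estimate $\afbt$, take a smooth odd step $\phi(\xi)=\phi_1(\xi/\eta)$ which rises from $-1$ to $1$ within $|\xi|<\eta$. If the density of $\xi$ has Lipschitz constant $C$, then $|\langle\phi\rangle-\afbt|\le\int_0^\eta2C\xi\,d\xi=C\eta^2$. The weight is $O(1/\eta)$ on a set of length $O(\eta)$ and $O(1)$ elsewhere, so its variance is $O(1/\eta)$. With $N$ events and $\eta\sim N^{-1/5}$, the root-mean-square error is $O(N^{-2/5})$.

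For the decay spectrum of Eq.~(\ref{eq:tree}) there is also a bounded weight which depends on $k$ alone. In this case
\be
F(\nu)=\frac{6\,(m_t/2)^{\nu-1}}{(1-r)^2(1+2r)}\;\frac{1-r^{\nu+1}[1+(\nu+1)(1-r)]}{(\nu+1)(\nu+2)} .
\ee
In the strip $1\le{\rm Re}\,\nu\le2$, $|F|$ exceeds a positive constant times $1/|\nu|$ at large $|\nu|$. Hence $F$ has finitely many zeros there, and we can choose a line ${\rm Re}\,\nu=\nu_0$ in the strip which avoids them. For $k>0$ define
\be
{\cal W}(\pm k)=\int_{\nu_0-i\infty}^{\nu_0+i\infty}\frac{d\nu}{2\pi i}\,\frac{k^{\nu-1}}{F(\nu)}\int_0^\infty x^{-\nu}\,w(\pm x)\,dx .
\label{eq:W}
\ee
The inner integral decreases faster than any power of $|\nu|$ along the line, so ${\cal W}$ is bounded in the physical range of $k$. Mellin inversion gives $\int f(\varepsilon)\,{\cal W}(\varepsilon x)\,d\varepsilon=w(x)$. Since $x$ and $\varepsilon$ are independent when $g=f$, the average of ${\cal W}(k)$ over the decay is again $\phi(\xi)$ for every $P$.

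This result extends to dilepton events. At fixed top quark momenta the joint decay distribution is proportional to
\be
f(\varepsilon)f(\bar\varepsilon)\left[1+B_in_i+\bar B_j\bar n_j+C_{ij}n_i\bar n_j\right],
\ee
where barred quantities refer to the antitop, $B$ and $\bar B$ describe the polarizations, and $C_{ij}$ the spin correlations. Integrated against $f\,d\varepsilon\,d\Omega/4\pi$, the weight ${\cal W}$ gives $\phi$ and each ${\cal W}n_i$ gives zero. Therefore
\be
\langle{\cal W}(k)\,\bar{\cal W}(\bar k)\rangle=\langle\phi(\xi)\,\bar\phi(\bar\xi)\rangle .
\label{eq:pair}
\ee
Nothing in the derivation requires $z$ to be the beam axis, and the two leptons may be projected on different axes. With $\phi=e^{i\omega\sinh\xi}$ and $\bar\phi=e^{i\bar\omega\sinh\bar\xi}$, the right side of Eq.~(\ref{eq:pair}) is the joint characteristic function of $\vec p_t$ and $\vec p_{\bar t}$ at an arbitrary argument. The distribution of the two lepton momenta thus determines the joint distribution of the two top quark momenta.

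Finally, Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}) are linear and hold for each $(\xi,P)$ separately. We may therefore apply them in a frame which changes from event to event, provided that its choice does not depend on the leptonic decay. In a frame moving along the beam with rapidity $y_0$, one has $k=p_T^\ell\sinh(y_\ell-y_0)$. Let $T[y_0]$ denote the terms which follow $\afbl$ in either equation, evaluated with this $k$. In lepton-plus-jets events the rapidity $y_{\bar t}$ of the hadronically decaying quark is measured, and
\be
\langle\sgn(y_t-y_{\bar t})\rangle=\langle\sgn(y_\ell-y_{\bar t})\rangle+T[y_{\bar t}] .
\label{eq:dy}
\ee
The left side is the asymmetry reported in Ref.~\cite{Tevatron}. For the LHC we apply the identity $\sgn(|y|-|y_{\bar t}|)=1+\sgn(y-|y_{\bar t}|)-\sgn(y+|y_{\bar t}|)$ to both $y=y_t$ and $y=y_\ell$. It gives
\be
\langle\sgn(|y_t|-|y_{\bar t}|)\rangle=\langle\sgn(|y_\ell|-|y_{\bar t}|)\rangle+T\big[|y_{\bar t}|\big]-T\big[-|y_{\bar t}|\big] .
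\label{eq:lhc}
\ee
This is an exact relation between the $t\bar t$ charge asymmetry and the lepton-based asymmetry introduced in Ref.~\cite{Carmona}.

\section{New physics models: axigluon and $W^\prime$}
\label{sec:models}

The relations above hold in every model. Models differ in how they divide $\afbl$ between $\akin$ and $\aspin$, and Eq.~(\ref{eq:slope2}) makes this division observable.

Suppose that the beams are unpolarized and that production conserves parity. After summation over the rest of the event, the spin of the top quark is a pseudovector built from its own momentum and the two beam momenta. It is then normal to the production plane (see, e.g., Ref.~\cite{BT}), and $P=0$ by Eq.~(\ref{eq:P}). Consequently
\be
\Delta_\ell'(0)=0,\qquad \afbl=\left\langle\frac{p_z^t}{\sqrt{m_t^2+(p_z^t)^2}}\right\rangle .
\label{eq:null}
\ee
These statements hold for QCD production at any order, and for an axigluon with purely axial couplings. Both generate a lepton asymmetry, but neither generates a slope at $k=0$. A nonzero slope signals parity violation in production, from the weak interaction or from NP.

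To see the size of the two terms, we evaluate them at tree level in the $t\bar t$ rest frame, with $\kappa=1$. Lepton distributions of this kind are known from $e^+e^-\to t\bar t$~\cite{ee}, and we use them only as an illustration. Let a light quark of chirality $h=\pm1$, moving along $+z$, annihilate through a vector current which couples to $\bar t\gamma_\mu(v_h+h\,a_h\gamma_5)t$, with $v_h$ and $a_h$ real. For $h=+1$ the helicity amplitudes ${\cal M}(\lambda_t\lambda_{\bar t})$ are, up to a common factor,
\bea
{\cal M}(+-)&=&(v_h+\beta a_h)(1+\cos\theta),\nonumber\\
{\cal M}(-+)&=&(v_h-\beta a_h)(1-\cos\theta),\nonumber\\
{\cal M}(++)&=&{\cal M}(--)=\gamma^{-1}v_h\sin\theta .
\label{eq:hel}
\eea
The phases are such that the sum of the two top quark helicity states has $P_\perp=+1$. The case $h=-1$ follows by parity, which reverses $P_\parallel$ and $P_\perp$. Summing over the antitop helicity, with $u=\sinh\xi=\gamma\beta\cos\theta$ and $\sigma_h=\frac12\gamma^2\sum|{\cal M}|^2$, we find
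\bea
\sigma_h&=&v_h^2(\gamma^2+c^2)+a_h^2(\gamma^2\beta^2+u^2)+4v_ha_h\gamma u,\nonumber\\
\sigma_hP_\parallel&=&2h\gamma^2\left[(v_h^2+\beta^2a_h^2)\cos\theta+\beta v_ha_h(1+\cos^2\theta)\right],\nonumber\\
\sigma_hP_\perp&=&2h\gamma\,v_h(v_h+\beta a_h\cos\theta)\sin\theta .
\eea
Equation~(\ref{eq:P}) then gives
\be
\sigma_h\,cP=2h\left[\gamma(v_h^2c^2+a_h^2u^2)+v_ha_h\,u\,(\gamma^2+c^2)\right].
\label{eq:Pmodel}
\ee

For $s$-channel exchange the couplings do not depend on $\theta$. Let $y_{\rm max}={\rm artanh}\,\beta$. The integrals of $1/c$, $u^2/c^3$ and $u^2/c$ over $\cos\theta$ are $2y_{\rm max}$, $2(y_{\rm max}-\beta)$ and $\beta\gamma^2-y_{\rm max}$, each divided by $\beta\gamma$. With ${\cal N}=\sum_h[(3-\beta^2)v_h^2+2\beta^2a_h^2]$, we obtain
\bea
\afbt&=&\frac{3\beta}{{\cal N}}\sum_hv_ha_h,\nonumber\\
\akin&=&K(\beta)\,\afbt,\qquad K(\beta)=\frac1\beta-\frac{y_{\rm max}}{\beta^2\gamma^2},\nonumber\\
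\aspin&=&\frac{3}{2\beta\gamma^2{\cal N}}\sum_hh\left[v_h^2\,y_{\rm max}+a_h^2\,(y_{\rm max}-\beta)\right].
\label{eq:parton}
\eea
For a single chirality with $v_h\neq0$, $\afbl\to h/2$ at threshold, in agreement with Ref.~\cite{FPS}.

Consider gluon exchange together with an axigluon $G^\prime$ whose axial couplings are $g_q$ and $g_t$ in units of the strong coupling. Neglecting its width, we have $v_h=1$ and $a_h=g_qg_t\,\hat s/(\hat s-m_{G^\prime}^2)$ for both chiralities. The spin term cancels, and $\afbl/\afbt=K(\beta)$ whatever the mass and couplings. The values $K(0.6)=0.43$ and $K(0.7)=0.53$, at velocities typical of the Tevatron, bracket the slope $0.47$ fitted in Ref.~\cite{Berger}. The comparison is only indicative, because Eq.~(\ref{eq:parton}) omits the longitudinal motion of the pair.

The $W^\prime$ amplitudes of Ref.~\cite{Berger} also have the form of Eq.~(\ref{eq:hel}), up to phase conventions and a common $t$-channel propagator. They correspond to $h=+1$, $v_+=2+r_W^2$ and $a_+=2-r_W^2$, where $r_W=m_t/m_{W^\prime}$. The propagator cancels in the polarization of the pure $W^\prime$ term. At $\theta=90^\circ$ and $r_W\to0$, Eq.~(\ref{eq:Pmodel}) gives $P=1/\gamma$. Such top quarks have a lepton asymmetry $1/(2\gamma)$, or $40\%$ at $\beta=0.6$, where an incoherent sum over helicities gives zero. In the full model this term is combined with QCD and with the interference between the two. Equation~(\ref{eq:slope2}) measures the net spin effect without requiring any of these pieces to be computed.

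\section{Conclusion}
\label{sec:con}

We have replaced the model-dependent correlation between $\afbt$ and $\afbl$ by the equalities (\ref{eq:main1}) and (\ref{eq:main2}), valid for any production mechanism and any spin state. The difference between the asymmetries consists of a polarization term and a kinematic dilution. The first is given by the slope of the lepton longitudinal momentum spectrum at the origin. The second is given by a functional of the same spectrum from which the polarization cancels. Equations~(\ref{eq:dy}) and (\ref{eq:lhc}) carry the result over to the rapidity-difference asymmetry and to the LHC, a case which Ref.~\cite{Berger} left open.

A large ratio $\afbl/\afbt$ can arise either from polarization or from energetic top quarks, as noted in Ref.~\cite{Berger}. The slope separates these explanations. The polarization it measures is the combination of helicity and transverse components in Eq.~(\ref{eq:P}), so it should not be read as a count of right-handed and left-handed top quarks.

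The relations are exact under the assumptions of Sec.~\ref{sec:kin}. They do not include the width of the top quark or interference between radiation in production and in decay. They refer to distributions corrected for acceptance, and a cut on the lepton transverse momentum removes events in the region of small $k$ where the slope is taken. We have not simulated these effects or applied the relations to data, so the precision attainable in an experiment remains to be determined.

\begin{thebibliography}{99}

\bibitem{Tevatron}
T.~Aaltonen {\it et al.} (CDF and D0 Collaborations), Phys.\ Rev.\ Lett.\ {\bf 120}, 042001 (2018), arXiv:1709.04894.

\bibitem{Berger}
E.~L.~Berger, Q.-H.~Cao, C.-R.~Chen, J.-H.~Yu and H.~Zhang, arXiv:1111.3641.

\bibitem{Berger2}
E.~L.~Berger, Q.-H.~Cao, C.-R.~Chen, J.-H.~Yu and H.~Zhang, Phys.\ Rev.\ Lett.\ {\bf 108}, 072002 (2012), arXiv:1201.1790;
E.~L.~Berger, Q.-H.~Cao, C.-R.~Chen and H.~Zhang, Phys.\ Rev.\ D {\bf 88}, 014033 (2013), arXiv:1209.4899.

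\bibitem{FPS}
A.~Falkowski, G.~Perez and M.~Schmaltz, Phys.\ Rev.\ D {\bf 87}, 034041 (2013), arXiv:1110.3796.

\bibitem{AS}
J.~A.~Aguilar-Saavedra, arXiv:1405.1412.

\bibitem{FMMPW}
A.~Falkowski, M.~L.~Mangano, A.~Martin, G.~Perez and J.~Winter, Phys.\ Rev.\ D {\bf 87}, 034039 (2013), arXiv:1212.4003.

\bibitem{Carmona}
A.~Carmona, M.~Chala, A.~Falkowski, S.~Khatibi, M.~Mohammadi Najafabadi, G.~Perez and J.~Santiago, arXiv:1401.2443.

\bibitem{pi0}
R.~M.~Sternheimer, Phys.\ Rev.\ {\bf 99}, 277 (1955);
A.~A.~Tiapkin, Sov.\ Phys.\ JETP {\bf 3}, 979 (1956);
G.~I.~Kopylov, Nucl.\ Phys.\ B {\bf 52}, 126 (1973).

\bibitem{AFK}
K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1209.0772.

\bibitem{KSSY}
S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, arXiv:1107.4460; arXiv:1305.6150; arXiv:1405.2395.

\bibitem{JK}
M.~Je\.zabek and J.~H.~K\"uhn, Nucl.\ Phys.\ B {\bf 320}, 20 (1989);
A.~Czarnecki, M.~Je\.zabek and J.~H.~K\"uhn, Nucl.\ Phys.\ B {\bf 351}, 70 (1991).

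\bibitem{BT}
M.~Baumgart and B.~Tweedie, JHEP {\bf 1308}, 072 (2013), arXiv:1303.1200.

\bibitem{ee}
B.~Grzadkowski and Z.~Hioki, Phys.\ Lett.\ B {\bf 476}, 87 (2000);
S.~D.~Rindani, Pramana {\bf 54}, 791 (2000).

\end{thebibliography}

\end{document}
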